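\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\allowdisplaybreaks

\begin{document}

\title[Well-posedness for multicomponent fluids]{A short proof of local well-posedness for heat-conducting multicomponent fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35M33, 76N10, 35Q35, 35D35}
\keywords{Fluid mixtures, parabolic-hyperbolic systems, maximal regularity, reactive boundary conditions, uniqueness}

\begin{abstract}
We give a short proof of Druet's theorem that the Navier--Stokes--Fick--Onsager--Fourier system with reactive boundary conditions has a unique local solution of optimal mixed regularity, for every index $p>3$. Existence follows from Schauder's theorem, with a single linear operator inverted on a single time interval. Uniqueness follows from three inequalities for the difference of two solutions. The densities are compared in the space $H^1+dL^2$, with $d$ the distance to the boundary, which controls the traces occurring in the boundary reactions.
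\end{abstract}

\maketitle

\section{Balance laws for a heat-conducting mixture}

A Newtonian fluid made of $N\geq2$ species fills a bounded domain $\Omega\subset\R^3$. The unknowns are the temperature $T>0$, the partial mass densities $\rho=(\rho_1,\ldots,\rho_N)\in\R^N_+$ and the velocity $v$. Let $\varrho=\sum_i\rho_i$ be the total mass density and $\epsilon$ the internal energy density. We put
\[
w:=(\rho_1,\ldots,\rho_N,\epsilon),\qquad \xi:=(1,\ldots,1,0)\in\R^{N+1},
\]
so that $\varrho=\xi\cdot w$. The balances of the partial masses and the energy, and the balance of momentum, are
\begin{align}
\partial_tw+\divv(w\otimes v+\mathcal J)&=\Pi:=\big(r,\ (\Sv\nabla v-P\,\II):\nabla v+\mathcal J:b\big),\label{balance}\\
\partial_t(\varrho v)+\divv(\varrho v\otimes v-\Sv\nabla v)+\nabla P&=\textstyle\sum_{i=1}^N\rho_i\,b^i.\label{momentum}
\end{align}
Here $r=(r_1,\ldots,r_N)$ are the reaction rates. The rows of $\mathcal J=(J^1,\ldots,J^N,J^{\rm h})$ are the diffusion fluxes and the heat flux, and those of $b=(b^1,\ldots,b^N,0)$ are given body forces.

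The entropy density is $-h(w)$ with a convex function $h$. It determines the chemical potentials $\mu_i$, the temperature and the pressure through
\begin{equation}\label{thermo}
w^*:=\nabla h(w)=\Big(\frac{\mu_1}{T},\ldots,\frac{\mu_N}{T},-\frac1T\Big),\qquad P=T\,\big(w\cdot w^*-h(w)\big).
\end{equation}
Solving the last component of the first relation gives the caloric equation $\epsilon=\epsilon(T,\rho)$. The fluxes and the viscous stress are
\begin{equation}\label{closure}
\mathcal J=-\mathcal M\,\Big(\nabla w^*-\frac bT\Big),\quad
\mathcal M=\begin{pmatrix}M&l\\ l^{\sf T}&\kappa\end{pmatrix},\quad
\Sv\nabla v=2\eta\,(\nabla v)_{\rm sym}+\lambda\,(\divv v)\,\II .
\end{equation}
The coefficients $\mathcal M$, $\eta$, $\lambda$ and the rates $r$ are functions of $(T,\rho)$.

\medskip
\noindent\textbf{Initial and boundary conditions.}
Let $Q_\tau:=\Omega\times]0,\tau[$ and $S_\tau:=\partial\Omega\times]0,\tau[$, let $\nu$ be the outer normal, and fix $\bt>0$. We prescribe
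\begin{gather}
(T,\rho,v)|_{t=0}=(T^0,\rho^0,v^0)\quad\text{in }\Omega,\label{initial}\\
v=0,\qquad \mathcal J\nu=J^\Gamma(x,t)-r^\Gamma(x,t,T,\rho)\quad\text{on }S_{\bt}.\label{lateral}
\end{gather}
The vectors $J^\Gamma$ and $r^\Gamma$ have $N+1$ components, the last of which refers to heat. We call $(P)$ the problem \eqref{balance}--\eqref{lateral}.

\section{Earlier analysis and the present approach}

Because $\mathcal M\xi=0$, the system \eqref{balance} contains the continuity equation for $\varrho$ and is not parabolic. Its separation into a hyperbolic and a parabolic part by entropic variables is explained in Giovangigli's book \cite[Chapter 8]{G}. The version that we use comes from \cite{DDGG,BD,D}, and the solution class goes back to Solonnikov's work \cite{So} on a single compressible fluid.

For isothermal mixtures with zero boundary fluxes, local strong solutions were constructed by Piasecki, Shibata and Zatorska \cite{PSZ}, who treat ideal gases in Lagrangian coordinates, and by Bothe and Druet \cite{BD}, who allow a general free energy. A single heat-conducting fluid with inhomogeneous boundary data is studied in \cite{ABCF}. The well-posedness of the full problem $(P)$ is the main theorem of Druet \cite[Theorem 3.1]{D}, and we know of no other proof of it. The maximum principle also obtained in \cite{D} is not our subject.

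The proof in \cite{D} extends that of \cite{BD} and imports its main estimates. It linearises at an arbitrary state, and so it needs linear estimates with explicit dependence on the coefficients. These are derived by localisation and assembled into a function that bounds the growth of the solution. One auxiliary heat problem removes the boundary data, and another serves to keep $-1/T$ negative. Finally an iteration is shown to converge in a weaker norm.

Our existence proof needs none of these steps. We freeze the coefficients at $t=0$. Instead of shortening the time interval, we stop the arguments of the nonlinearities at a small time. The linear theory then enters through one constant, whose size is irrelevant. Smallness comes from compactness, and the same compactness yields a fixed point by Schauder's theorem. These tools are classical; for Schauder's theorem in compressible flow see Valli \cite{V}.

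For uniqueness we start from the $L^2$ comparison of two solutions, which is also classical \cite{Se}. It does not close here. Since $r^\Gamma$ depends on $\varrho$, it produces the \emph{boundary trace} of the difference $\delta\varrho$ of the densities. This term is absent from \cite{BD}, to which \cite{D} refers for the corresponding step. A direct $H^1$ estimate of $\delta\varrho$ fails, because its equation contains $\delta v\cdot\nabla\varrho$ and $\nabla\varrho$ is merely in $L^p$. However, $\delta v$ vanishes on $\partial\Omega$, so this product belongs to $dL^2$ by Hardy's inequality. We therefore estimate $\delta\varrho$ in $H^1+dL^2$. This is the one ingredient that we have not met in earlier work.

No lemma of \cite{BD} or \cite{D} is assumed below. Apart from textbook material, we quote two results on linear equations: the maximal regularity theorems of Denk, Hieber and Pr\"uss \cite{DHP} and of de Simon \cite{dS}.

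\section{Main result}

We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L^p=L^p(\Omega)$ and $W^{k,p}=W^{k,p}(\Omega)$, also for vector-valued functions. Besides the isotropic Sobolev space $W^1_p(Q_\tau)$ we need
\begin{align*}
W^{2,1}_p(Q_\tau)&:=L^p(0,\tau;W^{2,p})\cap W^{1,p}(0,\tau;L^p),\\
W^{1,1}_{p,\infty}(Q_\tau)&:=C([0,\tau];W^{1,p})\cap C^1([0,\tau];L^p),
\end{align*}
and the space $\FF:=W_p^{1-\frac1p,\frac12-\frac1{2p}}(S_{\bt})$ of Neumann data, with
\[
\|j\|_\FF^p=\int_0^{\bt}\|j(t)\|^p_{W^{1-1/p}_p(\partial\Omega)}\dd t+\int_0^{\bt}\!\!\int_0^{\bt}\frac{\|j(t)-j(t')\|^p_{L^p(\partial\Omega)}}{|t-t'|^{(p+1)/2}}\dd t\dd t'.
\]
Let $\mathcal P$ be the orthogonal projection of $\R^{N+1}$ onto $\xi^\perp$.

A \emph{solution} of $(P)$ on $]0,\tau[$ is a triple
\begin{equation}\label{class}
T\in W^{2,1}_p(Q_\tau),\qquad\rho\in W^1_p(Q_\tau),\qquad v\in W^{2,1}_p(Q_\tau),
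\end{equation}
with $(T,\rho)$ ranging in a compact subset of $\R^{N+1}_+$, which satisfies \eqref{momentum}--\eqref{initial}, $v=0$ on $S_\tau$, and
\begin{equation}\label{weak}
\int_\Omega\big(\partial_tw+\divv(w\otimes v)-\Pi\big)\cdot\phi-\int_\Omega\mathcal J:\nabla\phi=\int_{\partial\Omega}(r^\Gamma-J^\Gamma)\cdot\phi
\end{equation}
for almost all $t$ and all $\phi\in W^{1,p}$. Following \cite{D}, we say that it has \emph{optimal mixed regularity} if in addition
\[
\mathcal Pw^*\in W^{2,1}_p(Q_\tau),\qquad\varrho\in W^{1,1}_{p,\infty}(Q_\tau).
\]
In that case \eqref{weak} says that \eqref{balance} holds almost everywhere and \eqref{lateral} holds for the traces.

\begin{theo}\label{MAIN}
Let $p>3$, and suppose the following.
\begin{enumerate}[(a)]
\item The bounded domain $\Omega$ has a $C^2$ boundary.
\item $\mathcal M\in C^2(\R^{N+1}_+)$ is symmetric and positive semi-definite, with kernel $\R\xi$.
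\item $\eta,\lambda\in C^2(\R^{N+1}_+)$ satisfy $\eta>0$ and $\lambda+\frac23\eta\geq0$.
\item The domain of $h$ is $\mathcal D=\{(\rho,\epsilon)\in\R^N_+\times\R:\epsilon>\epsilon^{\min}(\rho)\}$, where $\epsilon^{\min}$ is convex and continuous or $\epsilon^{\min}\equiv-\infty$. We have $h\in C^3(\mathcal D)$ and $D^2h>0$, and $h$ forms a Legendre pair with its conjugate $h^*$ on $\mathcal D^*=\R^N\times\R_-$. In particular $\nabla h:\mathcal D\to\mathcal D^*$ is bijective with inverse $\nabla h^*$ \cite[Theorem 26.5]{R}.
\item $r\in C^1(\R^{N+1}_+)$ and $\sum_ir_i=0$.
\item $\xi\cdot r^\Gamma=0$, and there is $\alpha>1-1/p$ such that, locally uniformly in $z,z'\in\R^{N+1}_+$,
\begin{equation}\label{holder}
|r^\Gamma(x,t,z)-r^\Gamma(x',t',z')|\leq C\,\big(|x-x'|^\alpha+|t-t'|^{\alpha/2}+|z-z'|\big)\quad\text{on }S_{\bt}.
\end{equation}
\item $b\in L^p(Q_{\bt})$, $\mathcal Pb\in L^p(0,\bt;W^{1,p})\cap C([0,\bt];W^{1-2/p}_p(\Omega))$ and $(\mathcal Pb)\nu\in\FF$.
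\item $J^\Gamma\in\FF$ and $\xi\cdot J^\Gamma=0$.
\item $T^0,\rho^0_1,\ldots,\rho^0_N$ are positive, $T^0$ is bounded, and $\varrho^0=\sum_i\rho^0_i\in W^{1,p}$ has a positive lower bound. The vector $w^{0*}=\nabla h(\rho^0,\epsilon(T^0,\rho^0))$ satisfies $\mathcal Pw^{0*}\in W^{2-2/p}_p(\Omega)$, and the flux condition in \eqref{lateral} holds at $t=0$ in the sense of traces.
\item $v^0\in W^{2-2/p}_p(\Omega)$ vanishes on $\partial\Omega$.
\end{enumerate}
Then, for some $t^*\in\,]0,\bt]$, the problem $(P)$ has exactly one solution on $]0,t^*[$, and this solution has optimal mixed regularity.
\end{theo}

\begin{rem}\rm
This is Theorem 3.1 of \cite{D}. We have written out three nondegeneracy conditions which that statement leaves implicit and which its proof uses: $D^2h>0$ (Lemmas 4.1 and 4.2 there), $\ker\mathcal M=\R\xi$ (Lemma 4.5), and $\eta>0$ (Appendix A.2). They make the system \eqref{parabolic} below parabolic. Some such reading is necessary. If $\eta=\lambda=0$ and all $b^i$ equal one field $b^1(x)$, then \eqref{momentum}, divided by $\varrho$ and averaged in time, forces $\operatorname{curl}b^1\in L^1$, which fails for general $b^1\in L^p$.
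\end{rem}

\section{Reduction to a parabolic-hyperbolic system}

This section is a condensed form of the transformation in \cite[Section 4]{D}.

\subsection{Entropic variables}
Let $E$ be the identity matrix of size $N+1$ with its $N$th column deleted. Its columns and $\xi$ form a basis of $\R^{N+1}$, and
\[
w^*=Eq+\sigma\xi,\qquad q=\Big(\frac{\mu_1-\mu_N}{T},\ldots,\frac{\mu_{N-1}-\mu_N}{T},-\frac1T\Big),\qquad\sigma=\frac{\mu_N}T.
\]
The vector $q$ ranges in $\mathcal H:=\R^{N-1}\times\R_-$, and $q$ and $\mathcal Pw^*$ are linear functions of each other. We put $s:=\ln\varrho$.

\begin{lemma}\label{change}
The map $w\mapsto(s,q)$ is a $C^2$ diffeomorphism of $\mathcal D$ onto $\R\times\mathcal H$. For $R(s,q):=E^{\sf T}w$, the matrix $R_q$ is symmetric and positive definite.
\end{lemma}

\begin{proof}
By (d) and the inverse function theorem, $\nabla h$ is a $C^2$ diffeomorphism. Hence $\psi(q,\sigma):=h^*(Eq+\sigma\xi)$ is of class $C^3$ on $\mathcal H\times\R$, has a positive definite Hessian, and satisfies $\psi_q=E^{\sf T}w$ and $\psi_\sigma=\varrho>0$.

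For each $a>0$ there is $\bar w\in\mathcal D$ with $\xi\cdot\bar w=a$, and $h^*(w^*)\geq\bar w\cdot w^*-h(\bar w)$ gives $\psi(q,\sigma)\geq a\sigma-C(q,a)$. Letting $\sigma\to\pm\infty$, we find $\inf_\sigma\psi_\sigma\leq a\leq\sup_\sigma\psi_\sigma$. So $\psi_\sigma(q,\cdot)$ maps $\R$ onto $\R_+$, with positive derivative. This proves the first claim. Finally $R_q=\psi_{qq}-\psi_{q\sigma}\otimes\psi_{q\sigma}/\psi_{\sigma\sigma}$ is a Schur complement of $D^2\psi$.
\end{proof}

Since $\partial^2_\epsilon h>0$, the passage from $w$ to $(T,\rho)$ is a $C^2$ change of variables as well. Thus $T,\rho,P,\mathcal M,\eta,\lambda$ are $C^2$ functions of $(s,q)$. Our unknowns are now
\[
U:=(q,v),\qquad u:=(s,U)\in\mathcal O:=\R\times\mathcal H\times\R^3 .
\]
By (i) and (j), the initial value $u^0=(s^0,U^0)$ lies in $W^{1,p}\times W^{2-2/p}_p(\Omega)\subset C(\overline\Omega)$, and $\sup q_N^0<0$. We fix a compact box $\mathcal K\subset\mathcal O$ whose interior contains $u^0(\overline\Omega)$.

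\subsection{The equations in the new variables}
Define
\[
B:=E^{\sf T}\mathcal ME,\qquad\beta:=(b^1-b^N,\ldots,b^{N-1}-b^N,0),\qquad\gamma:=E^{\sf T}(r^\Gamma-J^\Gamma).
\]
By (b), the matrix $B$ is symmetric and positive definite, and
\[
E^{\sf T}\mathcal J=-B(\nabla q+q_N\beta),\qquad\xi^{\sf T}\mathcal J=0,\qquad\mathcal J:b=(E^{\sf T}\mathcal J):\beta.
\]
By (g), we have $\beta\in L^p(0,\bt;W^{1,p})\cap L^\infty(0,\bt;L^p)$ and $\beta\nu\in\FF$. Multiplying \eqref{balance} by $\xi^{\sf T}$ and by $E^{\sf T}$ and using the chain rule, we see that $(P)$ is equivalent to $u(0)=u^0$ together with
\begin{align}
\partial_ts+v\cdot\nabla s&=-\divv v,\label{transport}\\
A(u)\,\partial_tU-\divv\big(\BB(u)\nabla U+G\big)&=F,\label{parabolic}\\
v=0,\qquad B(\nabla q+q_N\beta)\nu&=\gamma\quad\text{on }\partial\Omega.\label{bc}
\end{align}
If $q$ is only in $W^1_p(Q_\tau)$, the last two lines are read weakly, as in \eqref{weak}. The coefficients are
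\begin{gather*}
A=\operatorname{diag}(R_q,\ \varrho\,\II),\qquad\BB\nabla U=(B\nabla q,\ \Sv\nabla v),\qquad G=(q_NB\beta,\ -P\,\II),\\
F=\Big(E^{\sf T}\Pi+(R_s-R)\divv v-R_q\,(v\cdot\nabla)q,\ \ \textstyle\sum_i\rho_ib^i-\varrho\,(v\cdot\nabla)v\Big).
\end{gather*}
All that matters about $F$ is its form. It is a term linear in $b$ plus a polynomial of degree two in $(\nabla U,\beta)$, with coefficients of class $C^1$ in $u$. Its quadratic monomials are of the types $\nabla v\,\nabla v$, $\beta\,\nabla q$ and $\beta\,\beta$.

If $u$ ranges in a compact subset of $\mathcal O$, then
\begin{equation}\label{korn}
\int_\Omega\BB(u)\nabla W:\nabla W\geq c\,\|\nabla W\|_2^2\qquad\text{for }W=(\chi,z)\in H^1\times H^1_0 .
\end{equation}
Indeed, let $D$ be the trace-free part of $(\nabla z)_{\rm sym}$. Then $\Sv\nabla z:\nabla z\geq2\eta|D|^2$ by (c), and integration by parts gives $\|D\|_2^2=\frac12\|\nabla z\|_2^2+\frac16\|\divv z\|^2_2$.

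\section{Proof of existence}\label{existence}

\subsection{The fixed-point map}
Let $\BB:\nabla^2U:=(B\Delta q,\ \eta\Delta v+(\eta+\lambda)\nabla\divv v)$ be the second-order part of $\divv(\BB\nabla U)$. Consider the linear problem
\begin{equation}\label{linear}
\begin{gathered}
A(u^0)\,\partial_tU-\BB(u^0):\nabla^2U=f\ \text{ in }Q_{\bt},\\
\partial_\nu q=g,\quad v=0\ \text{ on }S_{\bt},\qquad U(0)=U^0.
\end{gathered}
\end{equation}
By Proposition \ref{maxreg}, it has a unique solution whenever $f\in L^p(Q_{\bt})$, $g\in\FF$ and $g(0)=\partial_\nu q^0$, and
\begin{equation}\label{linest}
\|U\|_{W^{2,1}_p(Q_{\bt})}\leq C_*\big(1+\|f\|_{L^p(Q_{\bt})}+\|g\|_\FF\big).
\end{equation}
The equations \eqref{parabolic}, \eqref{bc} take the form \eqref{linear} with
\begin{align*}
f[u]&:=\big(A(u^0)-A(u)\big)\partial_tU-\big(\BB(u^0)-\BB(u)\big):\nabla^2U+\big(\BB'(u)\nabla u\big)\nabla U+\divv G+F,\\
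g[u]&:=B^{-1}E^{\sf T}r^\Gamma-B^{-1}E^{\sf T}J^\Gamma-q_N\,\beta\nu.
\end{align*}
The compatibility condition in (i) says that $g[u](0)=\partial_\nu q^0$ if $u(0)=u^0$.

For $K>0$, let
\[
\mathcal B_K:=\big\{U\in W^{2,1}_p(Q_{\bt}):\ U(0)=U^0,\ v=0\text{ on }S_{\bt},\ \|U\|_{W^{2,1}_p(Q_{\bt})}\leq K\big\}.
\]
This convex set is bounded in $C([0,\bt];W^{2-2/p}_p(\Omega))$. The embeddings $W^{2-2/p}_p(\Omega)\subset W^{1,p}$ and $W^{2,p}\subset C^1(\overline\Omega)$ are compact. By the Aubin--Lions lemma \cite{Si}, $\mathcal B_K$ is therefore a compact subset of
\[
\mathbb W:=C([0,\bt];W^{1,p})\cap L^p(0,\bt;C^1(\overline\Omega)).
\]

Given $U\in\mathcal B_K$, let $s\in W^{1,1}_{p,\infty}(Q_{\bt})$ be the solution of \eqref{transport} with $s(0)=s^0$ (Lemma \ref{flow}). Put $u=(s,U)$, and stop this function at a time $\tau\in\,]0,\bt]$:
\[
u^\tau(t):=u(\min\{t,\tau\}).
\]
We define $\mathcal TU$ as the solution of \eqref{linear}, on the whole interval $]0,\bt[$, for the data
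\[
f=f[u]\ \text{ for }t<\tau,\qquad f=0\ \text{ for }t>\tau,\qquad g=g[u^\tau].
\]

\subsection{Self-map property and continuity}
The next lemma shows in particular that $\mathcal T$ is well defined for small $\tau$.

\begin{lemma}\label{selfmap}
There is a constant $C_1$ with the following property. For every $K$ there is $\tau>0$ such that, for all $U\in\mathcal B_K$, the function $u^\tau$ has values in $\mathcal K$ and
\[
\|f[u]\|_{L^p(Q_\tau)}\leq1,\qquad\|g[u^\tau]\|_\FF\leq C_1 .
\]
\end{lemma}

\begin{proof}
The sum
\[
\sup_{t\leq\tau}\|U(t)-U^0\|_{1,p}+\|\nabla U\|_{L^p(0,\tau;L^\infty)}+\|\partial_tU\|_{L^3(0,\tau;L^p)}+\|U\|_{L^1(0,\tau;W^{2,p})}
\]
tends to zero with $\tau$, uniformly on $\mathcal B_K$. For the first two terms this follows from compactness in $\mathbb W$, and for the last two from H\"older's inequality and $p>3$. Take $\tau$ so small that the sum is at most $1$. The constants below are then independent of $K$, $\tau$ and $U$.

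Lemma \ref{flow} and \eqref{transport} give $\|s(t)\|_{1,p}+\|\partial_ts(t)\|_p\leq C$ for $t\leq\tau$. Hence
\begin{equation}\label{lowbound}
\|u^\tau(t)\|_{1,p}\leq C_0,\qquad\|u^\tau(t)-u^\tau(t')\|_p\leq C_0\,|t-t'|^{2/3}\qquad\text{for }t,t'\in[0,\bt].
\end{equation}
By the inequality $\|\cdot\|_\infty\leq C\|\cdot\|_p^{1-3/p}\|\cdot\|_{1,p}^{3/p}$, the norm $\|u-u^0\|_{L^\infty(Q_\tau)}$ tends to zero with $\tau$, uniformly on $\mathcal B_K$. So $u^\tau$ has values in $\mathcal K$ if $\tau$ is small. Each term of $g[u^\tau]$ is a product $\varphi(x,t,u^\tau)\,j$, where $\varphi$ satisfies \eqref{holder} and $j\in\FF$ is $1$ or a component of $J^\Gamma$ or $\beta\nu$. Lemma \ref{multiplier} yields $\|g[u^\tau]\|_\FF\leq C_1$.

On $Q_\tau$ we have
\begin{align*}
|f[u]|\leq{}&C\,|u-u^0|\,\big(|\partial_tU|+|\nabla^2U|\big)\\
&+C\,\big(1+|\nabla U|+|\beta|\big)\big(1+|\nabla u|+|\beta|\big)+C\,\big(|\nabla\beta|+|b|\big).
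\end{align*}
The factor $1+|\nabla u|+|\beta|$ is bounded in $L^\infty(0,\tau;L^p)$. Thus $\|f[u]\|_{L^p(Q_\tau)}$ is at most
\[
CK\,\|u-u^0\|_{L^\infty(Q_\tau)}+C\,\big\|1+|\nabla U|+|\beta|\big\|_{L^p(0,\tau;L^\infty)}+C\,\big\||\nabla\beta|+|b|\big\|_{L^p(Q_\tau)},
\]
which tends to zero with $\tau$, uniformly on $\mathcal B_K$.
\end{proof}

Fix $K\geq C_*(2+C_1)$ so large that $\mathcal B_K$ contains the solution of \eqref{linear} for $f=0$, $g=g[u^0]$. Take $\tau$ from the lemma. By \eqref{linest}, $\mathcal T$ maps the nonempty set $\mathcal B_K$ into itself.

To prove continuity, let $U_n\to U$ in $\mathbb W$ with $U_n\in\mathcal B_K$. Then $U_n\rightharpoonup U$ in $W^{2,1}_p(Q_{\bt})$. The associated $s_n$ are bounded in $W^{1,1}_{p,\infty}(Q_\tau)$, hence precompact in $C(\overline{Q_\tau})$, and every limit point solves \eqref{transport} with initial value $s^0$. By uniqueness, $s_n\to s$ uniformly, and $\nabla s_n\to\nabla s$ weakly$^*$ in $L^\infty(0,\tau;L^p)$. Consequently $g[u_n^\tau]\to g[u^\tau]$ in $L^p(S_{\bt})$.

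Also $f[u_n]\rightharpoonup f[u]$ in $L^p(Q_\tau)$. Indeed, the only factors that do not converge strongly are $\partial_tU_n$, $\nabla^2U_n$ and $\nabla s_n$, and they enter linearly. The coefficients of the first two converge uniformly, and that of the third converges in $L^p(0,\tau;L^\infty)$. Every limit point of $(\mathcal TU_n)$ in the compact set $\mathcal B_K$ therefore solves the linear problem that defines $\mathcal TU$. Hence $\mathcal TU_n\to\mathcal TU$ in $\mathbb W$.

By Schauder's theorem, $\mathcal T$ has a fixed point. On $]0,t^*[$ with $t^*:=\tau$, it gives a solution of \eqref{transport}--\eqref{bc} with values in $\mathcal K$, and with $U\in W^{2,1}_p(Q_{t^*})$ and $s\in W^{1,1}_{p,\infty}(Q_{t^*})$. The chain rule shows that $\varrho\in W^{1,1}_{p,\infty}(Q_{t^*})$ and $\rho\in W^1_p(Q_{t^*})$. It also gives $T=-1/q_N\in W^{2,1}_p(Q_{t^*})$, because $U\in\mathbb W$ implies $|\nabla q|^2\in L^p(Q_{t^*})$. We have found a solution of optimal mixed regularity.

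\section{Proof of uniqueness}

\subsection{Three sum spaces}
By (a), there is $d\in C^2(\overline\Omega)$ which is comparable to $\operatorname{dist}(\cdot,\partial\Omega)$. We define
\[
Y:=(H^2\cap H^1_0)+d\,H^1_0,\qquad X:=H^1+d\,L^2,\qquad Z:=L^2+d\,H^{-1}.
\]
The norm of $X$ is $\|f\|_X=\inf\{\|f_1\|_{H^1}+\|f_2\|_2:\ f=f_1+df_2\}$, and similarly for $Y$ and $Z$. Each space is a quotient of a Hilbert space, so $f_1$ and $f_2$ can be chosen as bounded linear functions of $f$. We shall measure velocities in $Y$, densities and stresses in $X$, and forces in $Z$.

\begin{lemma}\label{spaces}
The following inequalities hold:
\begin{gather}
\|af\|_X\leq C\|a\|_{1,p}\|f\|_X,\quad\|af\|_Z\leq C\|a\|_{1,p}\|f\|_Z,\quad\|af\|_Z\leq C\|a\|_3\|f\|_X,\label{products}\\
\|\nabla z\|_X+\|z/d\|_6\leq C\|z\|_Y,\qquad\|\nabla f\|_Z\leq C\|f\|_X,\label{gradients}\\
\|f\|_2+\|f\|_{L^2(\partial\Omega)}\leq C\|f\|_X\qquad\text{for }f\in H^1.\label{trace}
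\end{gather}
If $\Phi$ is a bi-Lipschitz map of $\Omega$ onto itself, then $\|f\circ\Phi\|_X\leq C\|f\|_X$, where $C$ depends on $\Phi$ only through the Lipschitz constants of $\Phi$ and $\Phi^{-1}$.
\end{lemma}

\begin{proof}
We argue on the two summands separately. Since $p>3$, functions of $W^{1,p}$ multiply $L^2$, $H^1$, $H^1_0$ and, by duality, $H^{-1}$. Together with $H^1\subset L^6$ and $L^{6/5}\subset H^{-1}$, this gives \eqref{products}.

For \eqref{gradients}, use $\nabla(df_2)=f_2\nabla d+d\,\nabla f_2$ with $\nabla d\in C^1(\overline\Omega)$, and Hardy's inequality $\|z_1/d\|_6\leq C\|\nabla z_1\|_6$ for $z_1\in H^2\cap H^1_0$.

If $f=f_1+df_2\in H^1$, then $f-f_1\in H^1$ and $(f-f_1)/d\in L^2$. Cutting off near the boundary shows that $f-f_1\in H^1_0$. So $f$ has the same trace as $f_1$, and \eqref{trace} follows.

Finally, composition with $\Phi$ preserves $L^2$ and $H^1$, and $d\circ\Phi$ is comparable to $d$.
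\end{proof}

Next we show that the Lam\'e operator has maximal regularity in $Z$. We use de Simon's theorem \cite{dS} in the following form. Let $\mathcal A$ be a positive definite self-adjoint operator in a Hilbert space $H$, and let $1<\ell<\infty$. For $f\in L^\ell(0,t;H)$, the problem $z'+\mathcal Az=f$, $z(0)=0$ has a unique solution with $z',\mathcal Az\in L^\ell(0,t;H)$. The norms of $z'$ and $\mathcal Az$ are bounded by $C\|f\|_{L^\ell(0,t;H)}$, with $C$ independent of $t$.

\begin{lemma}\label{lame}
Let $Lz:=\divv(\Sv(u^0)\nabla z)$. If $z\in W^{2,1}_p(Q_t)$ vanishes on $S_t$ and at time zero, then, with $C$ independent of $t$,
\[
\|\partial_tz\|_{L^{6/5}(0,t;Z)}+\|z\|_{L^{6/5}(0,t;Y)}\leq C\,\|\varrho^0\partial_tz-Lz\|_{L^{6/5}(0,t;Z)}.
\]
\end{lemma}

\begin{proof}
The form $\mathfrak a(z,\phi)=\int_\Omega\Sv(u^0)\nabla z:\nabla\phi$ is symmetric, and it is coercive on $H^1_0$ by \eqref{korn}. So $\mathcal A=-L/\varrho^0$ is self-adjoint and positive definite in two Hilbert spaces. The first is $H^{-1}$ with the product $\mathfrak a(\mathcal A^{-1}\cdot,\mathcal A^{-1}\cdot)$, where its domain is $H^1_0$. The second is $L^2$ with the weight $\varrho^0$, where its domain is $H^2\cap H^1_0$. This is the usual $H^2$ regularity for strongly elliptic systems \cite{ADN}; the first-order terms of $L$ have coefficients in $L^p$ and are compact perturbations from $H^2$ to $L^2$.

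Write $\varrho^0\partial_tz-Lz=f_1+df_2$. By de Simon's theorem in $H^{-1}$, there is $z_2$ with
\[
\varrho^0\partial_tz_2-Lz_2=f_2,\qquad z_2(0)=0,
\]
and the norm of $(\partial_tz_2,z_2)$ in $L^{6/5}(0,t;H^{-1}\times H^1_0)$ is at most $C\|f_2\|_{L^{6/5}(0,t;H^{-1})}$. The remainder $z_1:=z-dz_2$ satisfies $z_1(0)=0$ and
\[
\varrho^0\partial_tz_1-Lz_1=f_1+\big(\Sv(u^0)\nabla z_2\big)\nabla d+\divv\big(\Sv(u^0)(z_2\otimes\nabla d)\big).
\]
The right-hand side has $L^2$ norm at most $\|f_1\|_2+C\|z_2\|_{H^1}$. By uniqueness in $H^{-1}$ and de Simon's theorem in $L^2$, it bounds $(\partial_tz_1,z_1)$ in $L^{6/5}(0,t;L^2\times(H^2\cap H^1_0))$. As $z=z_1+dz_2$, the claim follows.
\end{proof}

\subsection{The difference of two solutions}
Let $u$ be the solution from Section \ref{existence}, and let $\tilde u=(\tilde s,\tilde q,\tilde v)$ come from any solution in the class \eqref{class} on $]0,t^*[$. Then $\tilde u\in W^1_p(Q_{t^*})$, and $\tilde s\in C([0,t^*];W^{1,p})$ by Lemma \ref{flow}. We enlarge the box $\mathcal K$ so that it contains the range of $\tilde u$. The symbol $\delta$ denotes the value of a quantity at $\tilde u$ minus its value at $u$. Constants may depend on both solutions, but not on $t$. We put
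\begin{align*}
\Sigma(t)&:=\sup_{t'\leq t}\|\delta s(t')\|_X<\infty,\\
k(t)&:=1+\|U\|_{2,p}+\|\tilde v\|_{2,p}+\|\beta\|_{1,p}+\|\partial_tu\|_p+\|\partial_t\tilde U\|_p+\|b\|_p,
\end{align*}
and note that $k\in L^3(0,t^*)$. We shall prove, for small $t$, the three inequalities
\begin{align}
\|\delta U\|_{L^2(0,t;H^1)}&\leq C\,\Sigma(t),\label{one}\\
\|\delta v\|_{L^{6/5}(0,t;Y)}&\leq C\,\big(\Sigma(t)+\|\delta U\|_{L^2(0,t;H^1)}\big),\label{two}\\
\Sigma(t)&\leq C\,t^{1/6}\,\|\delta v\|_{L^{6/5}(0,t;Y)}.\label{three}
\end{align}

\begin{proof}[Proof of \eqref{one}]
We test the difference of the equations \eqref{parabolic}, \eqref{bc} with $\delta U$. The function $\mathcal E:=\frac12\int_\Omega A(u)\delta U\cdot\delta U$ is comparable to $\|\delta U\|_2^2$, and
\begin{align*}
\mathcal E'+\int_\Omega\BB(\tilde u)\nabla\delta U:\nabla\delta U={}&\int_\Omega\big(\delta F-\delta A\,\partial_t\tilde U+\tfrac12\partial_t[A(u)]\,\delta U\big)\cdot\delta U\\
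&-\int_\Omega(\delta\BB\,\nabla U+\delta G):\nabla\delta U+\int_{\partial\Omega}\delta\gamma\cdot\delta q .
\end{align*}
By the form of $F$, the first bracket on the right is bounded by $Ck|\nabla\delta U|+Cm|\delta u|$, where
\[
m:=1+|\nabla U|^2+|\beta|^2+|b|+|\partial_tu|+|\partial_t\tilde U|.
\]
We have $\|m\|_3\leq Ck$, since $\nabla U,\beta\in L^\infty(0,t^*;L^p)$. Therefore $\int_\Omega m|\delta u||\delta U|\leq Ck\|\delta u\|_2\|\delta U\|_6$. The second bracket is bounded by $Ck|\delta u|$. As $|\delta\gamma|\leq C|\delta u|$, the boundary integral is at most
\[
C\big(\|\delta s\|_{L^2(\partial\Omega)}+\|\delta U\|_{L^2(\partial\Omega)}\big)\|\delta U\|_{L^2(\partial\Omega)}\leq C\big(\|\delta s\|_X+\|\delta U\|_2\big)\|\delta U\|_{H^1}.
\]
Here we used \eqref{trace} and $\|\cdot\|^2_{L^2(\partial\Omega)}\leq C\|\cdot\|_2\|\cdot\|_{H^1}$. So the whole right-hand side is at most $Ck(\|\delta s\|_X+\|\delta U\|_2)\|\delta U\|_{H^1}$. By \eqref{korn} and Young's inequality,
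\[
\mathcal E'+c\,\|\delta U\|_{H^1}^2\leq Ck^2\big(\mathcal E+\|\delta s\|_X^2\big),\qquad\mathcal E(0)=0.
\]
Gronwall's lemma gives \eqref{one}.
\end{proof}

\begin{proof}[Proof of \eqref{two}]
First, every $\varphi\in C^2(\mathcal O)$ satisfies
\begin{equation}\label{nemytskii}
\|\delta\varphi\|_X\leq C\big(\|\delta s\|_X+\|\delta U\|_{H^1}\big).
\end{equation}
To see this, write $\delta\varphi=[\varphi(\tilde s,\tilde U)-\varphi(\tilde s,U)]+a\,\delta s$ with $a=\int_0^1\varphi_s(s+\theta\,\delta s,U)\dd\theta$. The factor $a$ is bounded in $W^{1,p}$, so \eqref{products} applies to $a\,\delta s$. The bracket is bounded by $C|\delta U|$, and its gradient by $C|\nabla\delta U|+C|\delta U|(|\nabla\tilde s|+|\nabla U|)$. Hence its $H^1$ norm is at most $C\|\delta U\|_{H^1}$.

The difference of the momentum equations is
\begin{align*}
\varrho^0\partial_t\delta v-L\,\delta v&=(\varrho^0-\varrho)\,\partial_t\delta v+\divv\big((\Sv(u)-\Sv(u^0))\nabla\delta v\big)+f,\\
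f&:=\divv(\delta\Sv\,\nabla\tilde v)-\nabla\delta P-\delta\varrho\,\partial_t\tilde v\\
&\qquad-(\delta(\varrho v)\cdot\nabla)\tilde v-\varrho\,(v\cdot\nabla)\delta v+\textstyle\sum_i\delta\rho_i\,b^i.
\end{align*}
By \eqref{products} and \eqref{gradients}, the first two terms on the right have $Z$ norm at most $\omega(t)(\|\partial_t\delta v\|_Z+\|\delta v\|_Y)$. Here $\omega(t)\to0$ as $t\to0$, because $u\in C([0,t^*];W^{1,p})$. For small $t$ they are absorbed by the left-hand side in Lemma \ref{lame}. The same inequalities and \eqref{nemytskii} give
\[
\|f\|_Z\leq Ck\,\big(\|\delta s\|_X+\|\delta U\|_{H^1}\big).
\]
Now \eqref{two} follows from Lemma \ref{lame} and H\"older's inequality in time, with $\frac56=\frac13+\frac12$.
\end{proof}

\begin{proof}[Proof of \eqref{three}]
By \eqref{transport},
\[
\partial_t\delta s+\tilde v\cdot\nabla\delta s=-\divv\delta v-\delta v\cdot\nabla s,\qquad\delta s(0)=0.
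\]
By \eqref{gradients}, the right-hand side has $X$ norm at most
\[
\|\divv\delta v\|_X+\|\delta v/d\|_6\,\|\nabla s\|_3\leq C\|\delta v\|_Y.
\]
We integrate along the flow of $\tilde v$, using \eqref{duhamel} and the last statement of Lemma \ref{spaces}. This gives $\Sigma(t)\leq C\|\delta v\|_{L^1(0,t;Y)}$, and hence \eqref{three}.
\end{proof}

The three inequalities imply $\Sigma(t)\leq Ct^{1/6}\Sigma(t)$. Thus $\delta s=0$ for small times, and $\delta U=0$ by \eqref{one}. Let $[0,t_0]$ be the largest interval on which $\tilde u=u$. If $t_0<t^*$, we repeat the argument from $t_0$, with $u(t_0)\in W^{1,p}$ in place of $u^0$, and reach a contradiction. This completes the proof of Theorem \ref{MAIN}.

\begin{rem}\rm
If the competing solution is continuous on the closed cylinder, as it is when $p>4$ or when it has optimal mixed regularity, its range need not be assumed to stay away from the boundary of the state space. For a short time after $t_0$ it remains close to $u$, and the argument uses no more than that.
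\end{rem}

\begin{thebibliography}{DDGG20}

\bibitem[ABCF24]{ABCF} A.~Abbatiello, D.~Basari\'c, N.~Chaudhuri and E.~Feireisl, Local existence and conditional regularity for the Navier--Stokes--Fourier system driven by inhomogeneous boundary conditions, arXiv:2409.13459.

\bibitem[ADN64]{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem[BD21]{BD} D.~Bothe and P.-E.~Druet, Mass transport in multicomponent compressible fluids: local and global well-posedness in classes of strong solutions for general class-one models, \emph{Nonlinear Anal.} 210 (2021), 112389; arXiv:2001.08970.

\bibitem[DHP07]{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.

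\bibitem[dS64]{dS} L.~de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, \emph{Rend. Sem. Mat. Univ. Padova} 34 (1964), 205--223.

\bibitem[DDGG20]{DDGG} W.~Dreyer, P.-E.~Druet, P.~Gajewski and C.~Guhlke, Analysis of improved Nernst--Planck--Poisson models of compressible isothermal electrolytes, \emph{Z. Angew. Math. Phys.} 71 (2020), 119.

\bibitem[Dru21]{D} P.-E.~Druet, Maximal mixed parabolic-hyperbolic regularity for the full equations of multicomponent fluid dynamics, arXiv:2108.13681.

\bibitem[Gio99]{G} V.~Giovangigli, \emph{Multicomponent Flow Modeling}, Birkh\"auser, Boston, 1999.

\bibitem[PSZ19]{PSZ} T.~Piasecki, Y.~Shibata and E.~Zatorska, On the isothermal compressible multi-component mixture flow: the local existence and maximal $L_p$-$L_q$ regularity of solutions, \emph{Nonlinear Anal.} 189 (2019), 111571; arXiv:1903.09767.

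\bibitem[Roc70]{R} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem[Ser59]{Se} J.~Serrin, On the uniqueness of compressible fluid motions, \emph{Arch. Rational Mech. Anal.} 3 (1959), 271--288.

\bibitem[Sim87]{Si} J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem[Sol80]{So} V.~A.~Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, \emph{J. Soviet Math.} 14 (1980), 1120--1133.

\bibitem[Val83]{V} A.~Valli, Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 10 (1983), 607--647.

\end{thebibliography}

\appendix

\section{Linear problems and boundary data}

Throughout, $\Omega$ is a bounded $C^2$ domain and $p>3$.

\subsection{The parabolic problem}

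\begin{prop}[{\cite[Theorem 2.1]{DHP}}]\label{maxreg}
Let $A_0,B_0\in C(\overline\Omega)$ be symmetric positive definite $N\times N$ matrices. Let $\varrho_0,\eta_0,\lambda_0\in C(\overline\Omega)$, with $\varrho_0$, $\eta_0$ and $2\eta_0+\lambda_0$ positive. Suppose that $f\in L^p(Q_{\bt})$, $g\in\FF$ and $(q^0,v^0)\in W^{2-2/p}_p(\Omega)$ satisfy $\partial_\nu q^0=g(0)$ and $v^0=0$ on $\partial\Omega$. Then the problem
\begin{gather*}
\big(A_0\partial_tq-B_0\Delta q,\ \ \varrho_0\partial_tv-\eta_0\Delta v-(\eta_0+\lambda_0)\nabla\divv v\big)=f,\\
\partial_\nu q=g,\quad v=0\ \text{ on }S_{\bt},\qquad(q,v)(0)=(q^0,v^0)
\end{gather*}
has a unique solution in $W^{2,1}_p(Q_{\bt})$, which is a bounded linear function of the data.
\end{prop}

The quoted theorem covers normally elliptic systems with continuous leading coefficients under the Lopatinskii--Shapiro condition. Both conditions concern the coefficients frozen at a point. There $A_0^{-1}B_0$ is similar to a positive diagonal matrix, so the problem for $q$ splits into scalar heat equations with Neumann conditions. The symbol $\eta_0|\zeta|^2\II+(\eta_0+\lambda_0)\,\zeta\otimes\zeta$ for $v$ is symmetric and positive definite, and the Dirichlet condition satisfies the Lopatinskii--Shapiro condition for every strongly elliptic system.

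\subsection{The transport equation}
Let $v\in W^{2,1}_p(Q_\tau)$ vanish on $S_\tau$. Then $v$ is bounded and belongs to $L^1(0,\tau;C^1(\overline\Omega))$. Let $\Phi_{t',t}(x)$ be the position at time $t'$ of the trajectory of $v$ that passes through $x$ at time $t$. Boundary points do not move. So $\Phi_{t',t}$ is a $C^1$ diffeomorphism of $\overline\Omega$, it depends continuously on $(t',t)$ in $C^1(\overline\Omega)$, and
\begin{equation}\label{flowbound}
|\nabla\Phi_{t',t}|\leq\exp\Big|\int_{t'}^t\|\nabla v\|_\infty\Big|.
\end{equation}
The map $(y,t)\mapsto(\Phi_{t,0}(y),t)$ is bi-Lipschitz on $Q_\tau$. By the chain rule, a function $s\in W^1_p(Q_\tau)$ therefore satisfies $\partial_ts+v\cdot\nabla s=f$ if and only if
\begin{equation}\label{duhamel}
s(t)=s(0)\circ\Phi_{0,t}+\int_0^tf(t')\circ\Phi_{t',t}\dd t'.
\end{equation}
The following consequence is well known, see \cite{So}.

\begin{lemma}\label{flow}
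For $s^0\in W^{1,p}$, the equation \eqref{transport} has exactly one solution $s\in W^1_p(Q_\tau)$ with $s(0)=s^0$. It belongs to $W^{1,1}_{p,\infty}(Q_\tau)$ and, with $V(t):=\int_0^t\|v\|_{2,p}$ and $C=C(\Omega,p)$,
\[
\|s(t)\|_{1,p}\leq Ce^{CV(t)}\big(\|s^0\|_{1,p}+V(t)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{duhamel}, the only candidate is $s(t)=\hat s(t)\circ\Phi_{0,t}$, where
\[
\hat s(t)=s^0-\int_0^t(\divv v)(t')\circ\Phi_{t',0}\dd t'.
\]
Since $\hat s\in W^{1,p}(0,\tau;W^{1,p})$, the candidate lies in $W^1_p(Q_\tau)$ and is a solution. The bound follows from \eqref{duhamel} and \eqref{flowbound}. By the density of $C^1(\overline\Omega)$ in $W^{1,p}$, the composition of a $W^{1,p}$ function with a $C^1$ diffeomorphism depends continuously on both. Thus $s\in C([0,\tau];W^{1,p})$. Finally \eqref{transport} gives $\partial_ts\in C([0,\tau];L^p)$, because $v\in C([0,\tau];W^{1,p})$.
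\end{proof}

\subsection{The boundary data}

\begin{lemma}\label{multiplier}
Let $\varphi:S_{\bt}\times\mathcal K\to\R$ satisfy the inequality \eqref{holder}. Let $u$ have values in $\mathcal K$ and satisfy the bounds \eqref{lowbound}. Then $a(x,t):=\varphi(x,t,u(x,t))$ satisfies $\|aj\|_\FF\leq C\|j\|_\FF$ for all $j\in\FF$, where $C$ depends on $u$ only through $C_0$.
\end{lemma}

\begin{proof}
By the trace theorem and $\alpha>1-1/p$, the functions $a(t)$ are bounded in $W^{1-1/p}_p(\partial\Omega)$. As $p>3$, this space is an algebra and embeds into $L^\infty(\partial\Omega)$. This bounds the first integral in $\|aj\|^p_\FF$.

The inequality $\|\cdot\|_{L^p(\partial\Omega)}\leq C\|\cdot\|_p^{1-1/p}\|\cdot\|_{1,p}^{1/p}$ and \eqref{lowbound} give
\[
\|a(t)-a(t')\|_{L^p(\partial\Omega)}\leq C|t-t'|^\vartheta,\qquad\vartheta:=\min\Big\{\frac\alpha2,\ \frac23\Big(1-\frac1p\Big)\Big\}>\frac12\Big(1-\frac1p\Big).
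\]
Hence
\[
\|(aj)(t)-(aj)(t')\|_{L^p(\partial\Omega)}\leq C\|j(t)-j(t')\|_{L^p(\partial\Omega)}+C|t-t'|^\vartheta\,\|j(t')\|_{L^\infty(\partial\Omega)}.
\]
Since $\vartheta p-(p+1)/2>-1$ and $\|j\|_{L^p(0,\bt;L^\infty(\partial\Omega))}\leq C\|j\|_\FF$, this bounds the second integral.
\end{proof}

\end{document}
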